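# Fubini squares in the Tukey order: Borel quotients and the failure of commutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Dobrinen proved that the generic ultrafilter for $\mathcal P(\omega^\alpha)/\mathrm{fin}^{\otimes\alpha}$ is Tukey equivalent to its Fubini square. We prove this for every quotient by a Borel ideal that adds no reals, using a general ZFC criterion for $U\cdot U\equiv_T U\times\omega^\omega$. We also show that this formula can fail. Under $\diamondsuit$ there is an ultrafilter on $\omega$ that is not Tukey top but whose Fubini square is. Consequently, it is independent of ZFC whether Fubini products of ultrafilters commute up to Tukey equivalence.

## 1. Introduction

Ultrafilters denoted $U,V,W$ are nonprincipal ultrafilters on countable sets, ordered by $\supseteq$. Ideals are proper and ordered by $\subseteq$, and $U^*$ is the ideal dual to $U$. Products, including $\omega^\omega$ and $U^\omega=\prod_{n<\omega}U$, are ordered coordinatewise.

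For directed sets, $D\le_T E$ means that some map $D\to E$ sends unbounded sets to unbounded sets. The Fubini product is
$$U\cdot V=\{A:\{n:(A)_n\in V\}\in U\},\qquad\text{where }(A)_n=\{m:(n,m)\in A\}.$$
We call $U$ *idempotent* if $U\cdot U\equiv_T U$, and *top* if $U\equiv_T[\mathfrak c]^{<\omega}$.

### Previous results

- Dobrinen and Todorcevic [DT] proved that a P-point is idempotent if and only if it is Tukey above $\omega^\omega$. This holds for rapid P-points, and consistently fails for some P-points.
- Milovich [M] proved that $U\cdot V\equiv_T U\times V^\omega$, and that $U\cdot V\equiv_T V\cdot U$ for P-points $U,V$.
- Benhamou and Dobrinen [BD] proved idempotency for Milliken–Taylor ultrafilters and for the generic ultrafilters of $\mathcal P(\omega^\alpha)/\mathrm{fin}^{\otimes\alpha}$, $\alpha<\omega_1$.
- Benhamou [B] treated further generic ultrafilters and showed that every non-P-point is Tukey above $\omega^\omega$. He proved commutativity on a class that is closed under Fubini sums and contains the P-points, the top ultrafilters and the examples of [BD]. He left open whether this class can omit an ultrafilter. (Commutativity is described in [BW] as established in [B], but the current version of [B] proves it only for this class.)
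- Benhamou, Dobrinen and Özalp [BDO] proved that the ultrafilters not Tukey above $\omega^\omega$ are exactly the strong P-points. They proved idempotency for the generic ultrafilters of a large class of topological Ramsey spaces. For arbitrary analytic quotients adding no reals, they obtained the weaker conclusion that the generic ultrafilter is Tukey above $\omega^\omega$.

The last section of [BD] asks the following questions.

- **(Q1)** Is $U\cdot V\equiv_T V\cdot U$ for all $U,V$?
- **(Q2)** Is the class of idempotent ultrafilters upward closed under $\le_T$?
- **(Q3)** Is every $U\ge_T\omega^\omega$ idempotent?
- **(Q4)** If $\mathcal P(\omega)/I$ is $\sigma$-closed, is its generic ultrafilter idempotent?

To my knowledge, (Q1)–(Q3) have remained open, and the results above are the best partial answers to (Q4). Some restriction on $I$ is needed in (Q4), since $I$ could be the dual of a non-idempotent ultrafilter.

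### New results

Given ideals $J_n$ on sets $S_n$, define an ideal on $\bigcup_n\{n\}\times S_n$ by
$$Y\in\sum_nJ_n\iff (Y)_n\in J_n\text{ for all but finitely many }n.$$
The *iterated Fréchet ideals* form the least class that contains the ideal $\{\emptyset\}$ on a one-point set and is closed under these sums. Up to isomorphism, this class contains every $\mathrm{fin}^{\otimes\alpha}$ with $\alpha<\omega_1$.

For an ideal $J$ on $S$ and $U$ on $\omega$, the Katětov relation $J\le_K U^*$ means that some $\pi:\omega\to S$ satisfies $\pi^{-1}[Y]\notin U$ for all $Y\in J$.

**Theorem A.** *Suppose that $J\not\le_K U^*$ for some iterated Fréchet ideal $J$. Then*
$$U\cdot U\equiv_T U\times\omega^\omega .$$
*Hence such a $U$ is idempotent if and only if $\omega^\omega\le_T U$, and any two such ultrafilters commute up to Tukey equivalence. The hypothesis holds whenever $U$ has fewer than $\mathfrak c$ Rudin–Keisler predecessors up to isomorphism.*

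The P-points are the case $J=\mathrm{fin}^{\otimes2}$. Milliken–Taylor ultrafilters are non-P-points with finitely many Rudin–Keisler predecessors up to isomorphism [Bl], so their idempotency is also a special case.

**Theorem B.** *Let $I\supseteq\mathrm{fin}$ be a Borel ideal on $\omega$ such that $\mathcal P(\omega)/I$ adds no reals. Then the generic ultrafilter $G$ satisfies $G\cdot G\equiv_T G$.*

This answers (Q4) for all Borel ideals.

**Theorem C.** *Assume $\diamondsuit$. For every P-point $W$ there is an ultrafilter $U\ge_{RK}W$ on $\omega$ such that:*

1. *$V\cdot U$ is top for every $V$. In particular, $U\cdot U$ is top.*
2. *$U\cdot V$ is not top for any P-point $V$. In particular, $U$ is not top.*

**Corollary D.** *Under $\diamondsuit$ there are ultrafilters $W,U$ with*
$$\omega^\omega\le_T W\equiv_T W\cdot W\le_T U\equiv_T U\cdot W<_T W\cdot U\equiv_T U\cdot U .$$
*If ZFC is consistent, each of (Q1), (Q2) and (Q3) is independent of ZFC.*

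## 2. Preliminaries

We use the following elementary facts.

- A monotone map $E\to D$ with cofinal range shows that $D\le_T E$.
- Tukey reductions pass to products, and $D\times E$ is the least upper bound of $D$ and $E$.
- $W\le_{RK}U$ implies $W\le_T U$.
- $(\omega^\omega)^\omega\cong\omega\times\omega^\omega\cong\omega^\omega$.
- A directed set of size $\aleph_1$ is Tukey equivalent to $[\omega_1]^{<\omega}$ if and only if it contains a sequence $(d_\xi)_{\xi<\omega_1}$ such that $\{d_\xi:\xi\in Z\}$ is unbounded for every infinite $Z\subseteq\omega_1$.

We also use these results from the literature.

**(F1)** [M, Lemma 5.1] $U\cdot V\equiv_T U\times V^\omega$. In particular, $U\cdot U\equiv_T U^\omega$.

**(F2)** [DT] If $W$ is a Ramsey ultrafilter, then $\omega^\omega\le_T W\equiv_T W\cdot W$.

**(F3)** [BDO, §3] If $I\supseteq\mathrm{fin}$ is analytic and $\mathcal P(\omega)/I$ adds no reals, then the generic ultrafilter is Tukey above $\omega^\omega$.

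**(F4)** (Cancino-Manríquez and Zapletal [CZ, Theorem 1.2]) It is relatively consistent with ZFC that every nonprincipal ultrafilter on $\omega$ is top.

Following [BD], for an ideal $J\subseteq U^*$ we say that $U$ has the *$J$-p.i.p.* if for all $A_n\in U$ $(n<\omega)$ there is $A\in U$ with $A\setminus A_n\in J$ for every $n$.

**Lemma 2.1** ([BD]). *If $U$ has the $J$-p.i.p., then $U^\omega\le_T U\times J^\omega$.*

*Proof.* Send $(A_n)_n$ to $(A,(A\setminus A_n)_n)$, with $A$ as in the definition. If this image is bounded by $(A',(Y_n)_n)$, then $A_n\supseteq A'\setminus Y_n\in U$ for all $n$. So preimages of bounded sets are bounded. ∎

## 3. Proof of Theorem A

We may assume that $U$ is on $\omega$. The key point is the following dichotomy.

**Lemma 3.1.** *Suppose $J_n\le_K U^*$ for all $n$. Then either $\sum_nJ_n\le_K U^*$, or $U$ has the $J$-p.i.p. for some ideal $J\subseteq U^*$ with $J\le_T\omega\times\prod_nJ_n$.*

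*Proof.* Let $\pi_n$ witness $J_n\le_K U^*$. Let $J\subseteq U^*$ be generated by the finite sets and the sets $\pi_n^{-1}[Y]$ with $n<\omega$ and $Y\in J_n$. The map
$$(m,(Y_n)_n)\mapsto m\cup\bigcup_{n<m}\pi_n^{-1}[Y_n]$$
is monotone with cofinal range in $J$. So $J\le_T\omega\times\prod_nJ_n$.

Suppose that $(A_n)_n$ witnesses the failure of the $J$-p.i.p. Define
$$f(x)=\min\big(\{x\}\cup\{n:x\notin A_n\}\big),\qquad \pi(x)=\big(f(x),\pi_{f(x)}(x)\big).$$
Then $\{x:f(x)\ge m\}\in U$ for every $m$, and $f(x)\le n$ whenever $x\notin A_n$.

Let $Y\in\sum_nJ_n$, and choose $m$ with $(Y)_i\in J_i$ for all $i\ge m$. Put $A=\pi^{-1}[Y]\cap\{x:f(x)\ge m\}$. For every $n$,
$$A\setminus A_n\subseteq\bigcup_{m\le i\le n}\pi_i^{-1}[(Y)_i]\in J .$$
Hence $A\notin U$, and so $\pi^{-1}[Y]\notin U$. Thus $\pi$ witnesses $\sum_nJ_n\le_K U^*$. ∎

*Proof of Theorem A.* The monotone map
$$(m,(Y_n)_n)\mapsto\bigcup_{n<m}(\{n\}\times S_n)\cup\bigcup_n(\{n\}\times Y_n)$$
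shows that $\sum_nJ_n\le_T\omega\times\prod_nJ_n$. By induction, every iterated Fréchet ideal is Tukey below $\omega^\omega$.

The ideal $\{\emptyset\}$ on a point is Katětov below $U^*$, but some iterated Fréchet ideal is not. So there are iterated Fréchet ideals $J_n\le_K U^*$ with $\sum_nJ_n\not\le_K U^*$. By Lemma 3.1, $U$ has the $J$-p.i.p. for some $J\le_T\omega^\omega$. Lemma 2.1 gives $U^\omega\le_T U\times\omega^\omega$. The reverse reduction holds because $\omega\le_T U$. By (F1), for every $V$,
$$V\cdot U\equiv_T V\times U\times\omega^\omega .$$
This proves the formula and its two consequences.

For the last assertion, let $J=\sum_n\mathrm{fin}^{\otimes n}$, an ideal on $\bigcup_n\{n\}\times\omega^n$. Suppose $J\le_K U^*$. Then some $V\le_{RK}U$ on this set is disjoint from $J$. For real $0<r<1$ let
$$p_r(n,x)=(n,x\restriction\lfloor rn\rfloor).$$
It suffices to show that the ultrafilters $p_r(V)$ are pairwise nonisomorphic.

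Suppose $r<r'$ and $p_r(V)\cong p_{r'}(V)$. We use the standard fact that a map sending an ultrafilter to an isomorphic one is injective on a member of that ultrafilter. Thus the truncation map from $p_{r'}(V)$ to $p_r(V)$ is injective on some $E\in p_{r'}(V)$. Put $Y=p_{r'}^{-1}[E]\in V$.

For all large $n$ we have $a:=\lfloor rn\rfloor<\lfloor r'n\rfloor$. For $x\in(Y)_n$, the value $x(a)$ is then determined by $x\restriction a$. By induction on $a$, any subset of $\omega^n$ with this property lies in $\mathrm{fin}^{\otimes n}$. So $Y\in J$, a contradiction. ∎

## 4. Proof of Theorem B

The next lemma is a form of Katětov's representation of Baire functions as limits along iterated Fréchet filters [K]; see also [DS].

**Lemma 4.1.** *For every Borel $B\subseteq2^\omega$ there are an iterated Fréchet ideal $J$ on a set $S$ and a continuous $\varphi:2^\omega\to\mathcal P(S)$ such that $\varphi(z)\in J$ for $z\in B$, and $S\setminus\varphi(z)\in J$ for $z\notin B$.*

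*Proof.* If $B$ is clopen, let $S$ be a point, and let $\varphi$ be $\emptyset$ on $B$ and $S$ off $B$. Suppose $B$ is the union of an increasing sequence, or the intersection of a decreasing sequence, of sets $B_n$ with witnesses $J_n,\varphi_n$. Then $\sum_nJ_n$ and $\varphi(z)=\bigcup_n\{n\}\times\varphi_n(z)$ work for $B$. The monotone class theorem finishes the proof. ∎

*Proof of Theorem B.* Choose $\xi<\omega_1$ with $I\in\mathbf\Sigma^0_\xi$, and a Borel set $B\subseteq2^\omega$ that is not $\mathbf\Sigma^0_\xi$. Take $J,S,\varphi$ from Lemma 4.1.

Let $\pi:\omega\to S$ and $A\in\mathcal P(\omega)\setminus I$. We claim that $A\cap\pi^{-1}[Y]\notin I$ for some $Y\in J$. Otherwise, since $A\notin I$,
$$z\in B\iff A\cap\pi^{-1}[\varphi(z)]\in I .$$
This makes $B$ a continuous preimage of $I$, contrary to the choice of $B$.

By density, for every ground-model $\pi:\omega\to S$ there is $Y\in J$ with $\pi^{-1}[Y]\in G$. Since no reals are added, there are no new maps $\omega\to S$, and $J$ is still an iterated Fréchet ideal in the extension. So $J\not\le_K G^*$ there. Theorem A and (F3) give
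$$G\cdot G\equiv_T G\times\omega^\omega\equiv_T G. \qquad ∎$$

## 5. Two lemmas on P-points

We now turn to Theorem C. In Section 6 we build an ultrafilter with the required behaviour on a $\sigma$-algebra, and in Section 7 we transfer it to $\omega$. Ultrafilters denoted by lowercase letters may be principal.

The two lemmas here are versions of the arguments in [ST] and [DT] showing that P-points are basic and that their iterated Fubini sums are basically generated.

**Lemma 5.1.** *Let $W$ be a P-point, let $L\subseteq\omega$ be infinite, and let $K\in W$ and $K_l\in W$ for $l\in L$. Suppose each element of $K$ lies in all but finitely many $K_l$. Then $\bigcap_{l\in L'}K_l\in W$ for some infinite $L'\subseteq L$.*

*Proof.* Take $K'\subseteq K$ in $W$ such that each $F_l=K'\setminus K_l$ is finite. Each point lies in only finitely many $F_l$, so we can shrink $L$ to make the $F_l$ pairwise disjoint. Split $L$ into two infinite parts. For one part $L'$ we have $\bigcup_{l\in L'}F_l\notin W$, and this $L'$ works. ∎

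For ultrafilters $y_k$ on a common set, write
$$\lim_{k\to W}y_k=\{B:\{k:B\in y_k\}\in W\}.$$

**Lemma 5.2.** *Let $W$ be a P-point on $\omega$. Let $(y_i)_{i\in\Lambda}$ be ultrafilters on a set $S$, and let $\rho(i)$ be ordinals. Assume that each $y_i$ is principal or has the form $\lim_{k\to W}y_{i_k}$ with all $\rho(i_k)<\rho(i)$. Let $A$ and $B_l$ $(l<\omega)$ be subsets of $S$ such that, for every $i$,*
$$A\in y_i\ \Longrightarrow\ B_l\in y_i\text{ for all but finitely many }l .$$
*Then whenever $A\in y_i$, every infinite $L\subseteq\omega$ has an infinite subset $L'$ with $\bigcap_{l\in L'}B_l\in y_i$.*

*Proof.* We use induction on $\rho(i)$. The principal case is immediate. Otherwise put
$$K=\{k:A\in y_{i_k}\}\in W,\qquad K_l=\{k:B_l\in y_{i_k}\}.$$
All but finitely many $K_l$ belong to $W$, and each $k\in K$ lies in all but finitely many $K_l$. By Lemma 5.1, we may shrink $L$ so that $K'=K\cap\bigcap_{l\in L}K_l\in W$.

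Apply the induction hypothesis successively to the $i_k$ with $k\in K'$, and diagonalize. This gives an infinite $L'\subseteq L$ such that, for each $k\in K'$, the intersection of the $B_l$ over some cofinite part of $L'$ lies in $y_{i_k}$. The finitely many remaining $B_l$ also lie in $y_{i_k}$, since $k\in K'$. Thus $\bigcap_{l\in L'}B_l$ lies in $y_{i_k}$ for all $k\in K'$, and hence in $y_i$. ∎

## 6. An ultrafilter on a σ-algebra

Assume $\diamondsuit$, so that CH holds, and fix a P-point $W$ on $\omega$.

**Proposition 6.1.** *There are a $\sigma$-algebra $\mathcal B$ of subsets of a set $\Omega$ with $|\mathcal B|=\aleph_1$, and an ultrafilter $u$ of $\mathcal B$, with the following properties.*

**(a)** *There is a partition $(b_k)_{k<\omega}$ of $\Omega$ into members of $\mathcal B$ such that $\bigcup_{k\in K}b_k\in u$ for all $K\in W$.*

**(b)** *There are $c^n_\zeta\in u$ $(n<\omega,\ \zeta<\omega_1)$ such that for every infinite $Z\subseteq\omega_1$ there is $n$ with $\bigcap_{\zeta\in Z}c^n_\zeta=\emptyset$.*

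**(c)** *For all $a_\xi\in u$ and $r_\xi\in2^\omega$ $(\xi<\omega_1)$, there are $\xi_0<\xi_1<\dots<\delta<\omega_1$ such that $r_{\xi_l}\to r_\delta$ and $\bigcap_la_{\xi_l}\in u$.*

The proof occupies this section. We use $\diamondsuit$ as in Jensen's construction of a Suslin tree.

### 6.1. The tree

For a function $s$ on an ordinal, $|s|$ denotes its domain. Let $0_\alpha$ be the zero function on $\alpha$. If $|s|\le|t|$, let
$$s*t=s\cup\big(t\restriction[\,|s|,|t|\,)\big),$$
so $s$ overwrites the beginning of $t$. If $|s|\le|t|\le|t'|$, then $(s*t)*t'=s*(t*t')$.

Call a sequence $\bar t=(t_k)_{k<\omega}$ of functions $\alpha\to\omega$ *admissible* if
$$t_j(\zeta)\ne0\ \Longrightarrow\ t_k(\zeta)\le j\qquad\text{for all }j,k<\omega\text{ and }\zeta<\alpha. \tag{1}$$
We call $\alpha$ the height of $\bar t$. Restriction and extension of such sequences are taken termwise, and an extension need not be proper.

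Condition (1) does two jobs. One nonzero term at $\zeta$ bounds all terms at $\zeta$, which will give (b). On the other hand, terms of index at least $N$ may simultaneously follow any function bounded by $N$, which will give (c).

By CH, fix an enumeration $(e(\nu))_{\nu<\omega_1}$ of all admissible sequences of countable height. Fix a $\diamondsuit$-sequence of sets $R_\delta\subseteq\delta\times\delta$. Thus every $R\subseteq\omega_1\times\omega_1$ satisfies $R\cap(\delta\times\delta)=R_\delta$ for stationarily many $\delta$. For each countable limit $\delta$, fix an increasing sequence $(\delta[k])_{k<\omega}$ cofinal in $\delta$.

We construct sets $T_\alpha$ for $\alpha<\omega_1$ such that:

**(T1)** $T_\alpha$ is a countable set of functions $\alpha\to\omega$ with finite range, and $0_\alpha\in T_\alpha$.

**(T2)** If $\beta\le\alpha$, $s\in T_\beta$ and $t\in T_\alpha$, then $t\restriction\beta\in T_\beta$ and $s*t\in T_\alpha$.

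Once $T_\alpha$ is defined, let $Q_\alpha$ be the set of admissible sequences $\bar t$ of members of $T_\alpha$ with $t_k=0_\alpha$ for all but finitely many $k$. It is countable. Write $T_{<\delta}$ and $Q_{<\delta}$ for the unions of the levels below $\delta$, and put $T=T_{<\omega_1}$ and $Q=Q_{<\omega_1}$. By (T1) and (T2), restricting a member of $Q$, or padding it with zeros to a greater height, gives a member of $Q$.

Put $T_0=\{\emptyset\}$ and $T_{\alpha+1}=\{t^\frown k:t\in T_\alpha,\ k<\omega\}$. These steps preserve (T1) and (T2).

At a limit $\delta$, define for $i<\delta$
$$D^\delta_i=\{e(\nu):(i,\nu)\in R_\delta\}\cap Q_{<\delta}.$$
Enumerate $\delta$ as $\{i_m:m<\omega\}$ and build an increasing chain in $Q_{<\delta}$, starting at height $0$. At step $m$, first extend to a member of $D^\delta_{i_m}$ if possible. Then pad with zeros, if necessary, to reach height at least $\delta[m]$.

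The union of the chain is an admissible sequence $\bar q^\delta=(q^\delta_k)_{k<\omega}$ of height $\delta$. Its proper restrictions lie in $Q_{<\delta}$, and it satisfies:

**(G)** If $i<\delta$ and every proper restriction of $\bar q^\delta$ has an extension in $D^\delta_i$, then some proper restriction of $\bar q^\delta$ belongs to $D^\delta_i$.

Set
$$T_\delta=\{s*q^\delta_k:s\in T_{<\delta},\ k<\omega\}.$$
By (1), all values of $q^\delta_k$ are at most $k$. In particular $q^\delta_0=0_\delta$, and (T1) holds.

To check (T2), let $\beta<\delta$ and $s'\in T_\beta$. The restriction $(s*q^\delta_k)\restriction\beta$ is either $s\restriction\beta$ or $s*(q^\delta_k\restriction\beta)$, so it is in $T_\beta$. The function $s'*(s*q^\delta_k)$ is either $s'*q^\delta_k$ or $(s'*s)*q^\delta_k$, so it is in $T_\delta$. The case $\beta=\delta$ is trivial.

### 6.2. The ultrafilter

For a successor $\alpha=\beta+1$, put $\alpha[k]=\beta$ and $q^\alpha_k=0_\beta{}^\frown k$. Now $\alpha[k]<\alpha$ and $q^\alpha_k\in T_\alpha$ are defined for all $0<\alpha<\omega_1$. For each $\beta<\alpha$, we have $\alpha[k]\ge\beta$ for all but finitely many $k$.

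If $y$ is an ultrafilter on $T_\beta$ and $t\in T_\alpha$ with $\beta\le\alpha$, let $y*t$ be the image of $y$ under $s\mapsto s*t$. It is an ultrafilter on $T_\alpha$. Let $u_0$ be the principal ultrafilter on $T_0$, and recursively define
$$u_\alpha=\lim_{k\to W}\ u_{\alpha[k]}*q^\alpha_k .$$

**Lemma 6.2.** *Let $\beta\le\alpha<\omega_1$.*

1. *The restriction map $T_\alpha\to T_\beta$ sends $u_\alpha$ to $u_\beta$.*
2. *For every $B\in u_\alpha$ there is $p\in T_\alpha$ with $B\in u_\beta*p$.*
3. *If $\beta>0$ and $t\in T_\alpha$, then $u_\beta*t=\lim_{j\to W}u_{\beta[j]}*(q^\beta_j*t)$.*

*Proof.* We prove the first two parts by induction on $\alpha$. Both are trivial for $\alpha=\beta$, so let $\alpha>\beta$.

For part 1, if $\alpha[k]\ge\beta$, then $u_{\alpha[k]}*q^\alpha_k$ and $u_{\alpha[k]}$ have the same image on $T_\beta$, namely $u_\beta$. This holds for all but finitely many $k$.

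For part 2, choose $k$ with $\alpha[k]\ge\beta$ and $B\in u_{\alpha[k]}*q^\alpha_k$. Then
$$B'=\{s\in T_{\alpha[k]}:s*q^\alpha_k\in B\}\in u_{\alpha[k]} .$$
By induction, $B'\in u_\beta*p'$ for some $p'\in T_{\alpha[k]}$. Take $p=p'*q^\alpha_k$.

Part 3 holds because images commute with $W$-limits and $*$ is associative. ∎

Let $\Omega=\{t*0_{\omega_1}:t\in T\}$. Restriction maps $\Omega$ onto each $T_\alpha$. For $B\subseteq T_\alpha$ put
$$[B]_\alpha=\{x\in\Omega:x\restriction\alpha\in B\}.$$
For fixed $\alpha$ these sets form a $\sigma$-algebra isomorphic to $\mathcal P(T_\alpha)$, and these algebras increase with $\alpha$. Their union $\mathcal B$ is therefore a $\sigma$-algebra, of size $\aleph_1$ by CH. By Lemma 6.2(1), the rule
$$[B]_\alpha\in u\iff B\in u_\alpha$$
defines an ultrafilter $u$ of $\mathcal B$.

*Proof of (a).* Take $b_k=\{x\in\Omega:x(0)=k\}$. This works because $u_1$ is the image of $W$ under $k\mapsto\langle k\rangle$. ∎

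*Proof of (b).* Let $c^n_\zeta=\{x\in\Omega:x(\zeta)\ge n\}$. It belongs to $u$ by the definition of $u_{\zeta+1}$, since $W$ is nonprincipal.

We may assume that $Z$ has order type $\omega$. Let $\delta=\sup Z$. Every $x\in\Omega$ agrees with some $q^\delta_k$ on a final segment of $\delta$.

If $\bigcap_{\zeta\in Z}c^1_\zeta=\emptyset$, we are done. Otherwise some $q^\delta_j$ is nonzero at all but finitely many points of $Z$. By (1), every $q^\delta_k$ is at most $j$ at those points. Hence every $x\in\Omega$ is at most $j$ at some point of $Z$, and $\bigcap_{\zeta\in Z}c^{j+1}_\zeta=\emptyset$. ∎

### 6.3. Proof of (c)

Write $a_\xi=[B_\xi]_{\gamma_\xi}$, where $\xi\le\gamma_\xi<\omega_1$ and $B_\xi\in u_{\gamma_\xi}$.

A *test* is a triple $\tau=(\beta,s,k)$ with $s\in T$, $\beta\le|s|$ and $k<\omega$. Its *length* is $|s|$ and its *index* is $k$. If $\bar t$ is a sequence of members of $T_\gamma$ and $\gamma\ge|s|$, define an ultrafilter on $T_\gamma$ by
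$$\tau(\bar t)=u_\beta*(s*t_k).$$
If $|s|\le\gamma'\le\gamma$, then restriction to $T_{\gamma'}$ sends $\tau(\bar t)$ to $\tau(\bar t\restriction\gamma')$.

**Step 1: choosing $\delta$.** Let $\sigma$ be a finite set of tests, $O\subseteq2^\omega$ a basic open set, and $\eta<\omega_1$. Let $D(\sigma,O,\eta)$ consist of all $\bar t\in Q$ for which there is $\xi>\eta$ such that:

- $\bar t\in Q_{\gamma_\xi}$ and $r_\xi\in O$;
- every $\tau\in\sigma$ has length at most $\gamma_\xi$ and satisfies $B_\xi\in\tau(\bar t)$.

Enumerate the triples $(\sigma,O,\eta)$ in order type $\omega_1$, and let $D_i$ be the set associated with the $i$-th triple. The levels of $T$ and $Q$ are countable, so club many limit ordinals $\delta$ satisfy the following.

- Every triple with $\eta<\delta$ whose tests all have length less than $\delta$ is enumerated before $\delta$.
- If $i<\delta$ and $\bar t\in Q_{<\delta}$ has an extension in $D_i$, then it has one in $D_i\cap Q_{<\delta}$.
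- $Q_{<\delta}\subseteq\{e(\nu):\nu<\delta\}$.

Apply $\diamondsuit$ to $R=\{(i,\nu):e(\nu)\in D_i\}$. We obtain such a $\delta$ with $D^\delta_i=D_i\cap Q_{<\delta}$ for every $i<\delta$. Write $\bar q=(q_k)_k$ for $\bar q^\delta$.

By Lemma 6.2(2), there is $p\in T_{\gamma_\delta}$ such that
$$A=\{t\in T_\delta:t*p\in B_\delta\}\in u_\delta .$$
By (T1), there is $N<\omega$ bounding the values of $p$. Let $\Lambda$ be the countable set of tests of length less than $\delta$ and index at least $N$. Put
$$\Lambda_A=\{\tau\in\Lambda:A\in\tau(\bar q)\}.$$

**Step 2: reflection.**

*Claim. If $\sigma\subseteq\Lambda_A$ is finite, $O$ is a basic neighbourhood of $r_\delta$, and $\eta<\delta$, then some proper restriction of $\bar q$ belongs to $D(\sigma,O,\eta)$.*

By (G) and the choice of $\delta$, it suffices to show that each $\bar q\restriction\alpha$ with $\alpha<\delta$ has an extension, of any height, in $D(\sigma,O,\eta)$.

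Choose a finite $F\subseteq\omega$ containing the indices of the tests in $\sigma$ and all $k$ with $q_k\restriction\alpha\ne0_\alpha$. Define members of $T_{\gamma_\delta}$ by
$$t_k=\begin{cases}q_k*p&\text{if }k\in F\text{ and }k\ge N,\\ q_k*0_{\gamma_\delta}&\text{if }k\in F\text{ and }k<N,\\ 0_{\gamma_\delta}&\text{if }k\notin F.\end{cases}$$

We check that $\bar t$ is admissible. Below $\delta$ it is obtained from $\bar q$ by replacing some terms with zero, which preserves (1). At $\zeta\ge\delta$, if $t_j(\zeta)\ne0$ then $j\ge N$, while $t_k(\zeta)\le N$ for all $k$. So $\bar t\in Q_{\gamma_\delta}$, and $\bar t$ extends $\bar q\restriction\alpha$ by the choice of $F$.

For $\tau\in\sigma$, the ultrafilter $\tau(\bar t)$ is the image of $\tau(\bar q)$ under $t\mapsto t*p$. Since $A\in\tau(\bar q)$, we get $B_\delta\in\tau(\bar t)$. Thus $\xi=\delta$ witnesses $\bar t\in D(\sigma,O,\eta)$. This proves the claim.

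**Step 3: a bounded subsequence.** Write $\Lambda_A$ as an increasing union of finite sets $\sigma_l$. Let $(O_l)_l$ be a decreasing neighbourhood base at $r_\delta$ consisting of basic open sets. Apply the claim recursively, each time taking $\eta$ to be the previous witness. We get $\xi_0<\xi_1<\cdots$ such that $\xi_l\le\gamma_{\xi_l}<\delta$, $r_{\xi_l}\in O_l$, and
$$B_{\xi_l}\in\tau(\bar q\restriction\gamma_{\xi_l})\quad\text{for all }\tau\in\sigma_l .$$

Let $\tilde B_l=\{t\in T_\delta:t\restriction\gamma_{\xi_l}\in B_{\xi_l}\}$. Then $[\tilde B_l]_\delta=a_{\xi_l}$, so $\tilde B_l\in u_\delta$ for all $l$. Also, for each $\tau\in\Lambda_A$, we have $\tilde B_l\in\tau(\bar q)$ for all but finitely many $l$.

We apply Lemma 5.2 to $A$, the sets $\tilde B_l$, and the family consisting of $u_\delta$ and the $\tau(\bar q)$ for $\tau\in\Lambda$. Give $u_\delta$ rank $\delta$, and give the test $(\beta,s,k)$ rank $\beta$. The structural hypothesis of that lemma holds for the following reasons.

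- If $\tau$ has rank $0$, then $\tau(\bar q)$ is principal.
- If $\tau=(\beta,s,k)\in\Lambda$ and $\beta>0$, then Lemma 6.2(3) gives $\tau(\bar q)=\lim_{j\to W}\tau_j(\bar q)$, where $\tau_j=(\beta[j],q^\beta_j*s,k)\in\Lambda$.
- We have $u_\delta=\lim_{k\to W}\tau_k(\bar q)$, where $\tau_k=(\delta[k],0_{\delta[k]},k)$. Here $\tau_k\in\Lambda$ for $k\ge N$, and replacing the first $N$ tests by $\tau_N$ does not change the limit.

Since $A\in u_\delta$, there is an infinite $L$ with $\bigcap_{l\in L}\tilde B_l\in u_\delta$. That is, $\bigcap_{l\in L}a_{\xi_l}\in u$. The subsequence $(\xi_l)_{l\in L}$ is as required. This completes the proof of Proposition 6.1. ∎

## 7. Transfer to ω

The next lemma is a variant of the CH embedding of compact F-spaces as P-sets of $\beta\omega\setminus\omega$, due to Balcar, Frankiewicz and Mills [BFM]. We prove the form we need. Call a sequence $(N_l)_l$ of subsets of $\omega$ *point-finite* if each integer lies in $N_l$ for only finitely many $l$.

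**Lemma 7.1** (CH). *Let $\mathcal B$ be a $\sigma$-algebra of sets with $|\mathcal B|=\aleph_1$. There is a surjective Boolean homomorphism $h:\mathcal P(\omega)\to\mathcal B$ such that:*

1. *$h$ sends finite sets to $\emptyset$;*
2. *if $(N_l)_l$ is point-finite and $h(N_l)=\emptyset$ for all $l$, then $h(\bigcup_{l\in L}N_l)=\emptyset$ for some infinite $L$.*

*Proof.* An *approximation* is a homomorphism $g:\mathcal A\to\mathcal B$, where $\mathcal A$ is a countable subalgebra of $\mathcal P(\omega)$ containing the finite sets, and $g$ sends finite sets to $\emptyset$. There is one on the finite–cofinite algebra. The union of a countable chain of approximations is an approximation.

By Sikorski's extension criterion, $g$ extends to the algebra generated by $\mathcal A\cup\{E\}$, with $E\mapsto b$, provided that
$$g(A)\subseteq b\subseteq g(A')\quad\text{whenever }A,A'\in\mathcal A\text{ and }A\subseteq E\subseteq A'.$$
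This allows three kinds of extension.

*(i) Adding a given $E$ to the domain.* Use $b=\bigcup\{g(A):A\in\mathcal A,\ A\subseteq E\}$. This is a countable union, so $b\in\mathcal B$.

*(ii) Adding a given $b$ to the range.* Choose $E$ such that both $E$ and its complement meet every infinite member of $\mathcal A$. In the criterion, $A$ is then finite and $A'$ is cofinite. So $E\mapsto b$ is allowed.

*(iii) Handling a point-finite sequence $(N_l)_l$ in the kernel of $g$.* List the $A\in\mathcal A$ with $g(A)\ne\emptyset$ as $(A_j)_{j<\omega}$. Recursively choose
$$n_j\in A_j\setminus\bigcup_{i<j}N_{l_i},$$
and then $l_j$, larger than all earlier $l_i$, with $N_{l_j}\cap\{n_0,\dots,n_j\}=\emptyset$. The first choice is possible because the displayed set has nonempty image under $g$. The second is possible by point-finiteness. The set $E=\bigcup_jN_{l_j}$ contains no $n_j$, so it includes no $A_j$. Hence extension (i) sends $E$ to $\emptyset$.

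By CH, we can list all subsets of $\omega$, all members of $\mathcal B$ and all point-finite sequences in order type $\omega_1$. Build a continuous chain of approximations that treats each in turn. To treat a sequence, first add all its terms to the domain, and then apply (iii) if they all lie in the kernel. The union of the chain is the required $h$. ∎

*Proof of Theorem C.* Take $\mathcal B$ and $u$ from Proposition 6.1, and $h$ from Lemma 7.1. Then
$$U=\{X\subseteq\omega:h(X)\in u\}$$
is a nonprincipal ultrafilter on $\omega$.

*$U$ is Rudin–Keisler above $W$.* Choose $E'_k$ with $k\in E'_k$ and $h(E'_k)=b_k$. The sets $E_k=E'_k\setminus\bigcup_{j<k}E'_j$ partition $\omega$ and satisfy $h(E_k)=b_k$. Let $f$ take the value $k$ on $E_k$. For $K\in W$,
$$h(f^{-1}[K])\supseteq\bigcup_{k\in K}b_k\in u .$$
So $f$ maps $U$ to $W$.

*Part 1.* Choose $C^n_\zeta\in U$ with $h(C^n_\zeta)=c^n_\zeta$, and put $d_\zeta=(C^n_\zeta)_n\in U^\omega$. Given an infinite $Z\subseteq\omega_1$, take $n$ as in Proposition 6.1(b). Then
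$$h\Big(\bigcap_{\zeta\in Z}C^n_\zeta\Big)\subseteq\bigcap_{\zeta\in Z}c^n_\zeta=\emptyset .$$
So $\{d_\zeta:\zeta\in Z\}$ is unbounded, and $U^\omega\equiv_T[\omega_1]^{<\omega}$. By (F1) and CH, every $V\cdot U$ is top.

*Part 2.* Let $V$ be a P-point on $\omega$, and let
$$r_\xi=\big(X_\xi,(Y^n_\xi)_n\big)\in U\times V^\omega\qquad(\xi<\omega_1).$$
By (F1), it suffices to find an infinite set of indices on which this family is bounded.

Regard $r_\xi$ as a point of $\mathcal P(\omega)\times\mathcal P(\omega)^\omega\cong2^\omega$. Proposition 6.1(c) gives $\xi_0<\xi_1<\dots<\delta$ with
$$r_{\xi_l}\to r_\delta\qquad\text{and}\qquad b:=\bigcap_lh(X_{\xi_l})\in u .$$
Choose $E'$ with $h(E')=b$, and let $E=E'\cap X_\delta\in U$.

The sets $N_l=E\setminus X_{\xi_l}$ lie in the kernel of $h$. They form a point-finite sequence, because $X_{\xi_l}\to X_\delta\supseteq E$. So there is an infinite $L$ with $h(\bigcup_{l\in L}N_l)=\emptyset$, and then
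$$\bigcap_{l\in L}X_{\xi_l}\supseteq E\setminus\bigcup_{l\in L}N_l\in U .$$

For each $n$ we have $Y^n_{\xi_l}\to Y^n_\delta\in V$. Apply Lemma 5.1 to $V$ for $n=0,1,\dots$ in turn, and diagonalize. We get an infinite $L'\subseteq L$ such that, for each $n$, the intersection of the $Y^n_{\xi_l}$ over a cofinite part of $L'$ is in $V$. Then $\bigcap_{l\in L'}Y^n_{\xi_l}\in V$ for every $n$, so $\{r_{\xi_l}:l\in L'\}$ is bounded.

Thus $U\cdot V$ is not top. Since $U\le_T U\cdot W$, neither is $U$. ∎

*Proof of Corollary D.* Under $\diamondsuit$ there is a Ramsey ultrafilter $W$. Take $U$ from Theorem C. By (F1) and (F2),
$$\omega^\omega\le_T W\equiv_T W\cdot W\equiv_T W^\omega .$$
Since $W\le_T U$, we have $U\cdot W\equiv_T U\times W\equiv_T U$. This type is not top, whereas $W\cdot U$ and $U\cdot U$ are both top. This gives the displayed chain, so (Q1)–(Q3) have negative answers under $\diamondsuit$.

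In the model of (F4), all nonprincipal ultrafilters on countable sets are Tukey equivalent. There all three questions have positive answers. ∎

## 8. Remaining questions

Theorem C shows that the hypothesis of Theorem A cannot be dropped in ZFC. I do not know whether CH suffices for Theorem C, or whether Theorem B extends from Borel to analytic ideals.

## References

[BFM] B. Balcar, R. Frankiewicz and C. Mills, *More on nowhere dense closed P-sets*, Bull. Acad. Polon. Sci. Sér. Sci. Math. 28 (1980).

[B] T. Benhamou, *Commutativity of cofinal types*, arXiv:2312.15261.

[BD] T. Benhamou and N. Dobrinen, *On the Tukey types of Fubini products*, arXiv:2311.15492.

[BDO] T. Benhamou, N. Dobrinen and T. Özalp, *Tukey-idempotency and strong p-points*, arXiv:2511.01050.

[BW] T. Benhamou and F. Wu, *Diamond principles and Tukey-top ultrafilters on a countable set*, arXiv:2404.02379.

[Bl] A. Blass, *Ultrafilters related to Hindman's finite-unions theorem and its extensions*, Contemp. Math. 65 (1987).

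[CZ] J. Cancino-Manríquez and J. Zapletal, *On the Isbell problem*, arXiv:2410.08699.

[DS] G. Debs and J. Saint Raymond, *Filter descriptive classes of Borel functions*, Fund. Math. 204 (2009).

[DT] N. Dobrinen and S. Todorcevic, *Tukey types of ultrafilters*, Illinois J. Math. 55 (2011).

[K] M. Katětov, *On descriptive classification of functions*, in General Topology and its Relations to Modern Analysis and Algebra III, Prague, 1972.

[M] D. Milovich, *Forbidden rectangles in compacta*, Topology Appl. 159 (2012).

[ST] S. Solecki and S. Todorcevic, *Cofinal types of topological directed orders*, Ann. Inst. Fourier 54 (2004).
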